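\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sec}{\mathsf S}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\numberwithin{equation}{section}

\title{Torsion points on ample divisors and syzygy sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend to polarizations of arbitrary degree Pareschi's sharp bound for the number of $n$-torsion points on a theta divisor. Let $L$ be an ample line bundle with $h^0(L)=d$ on a complex abelian variety of dimension $g$. If $n^2>md$, every effective divisor numerically equivalent to $mL$ misses at least $(n^2-m)^{g-1}(n^2-md)$ of the $n$-torsion points. This is optimal for all such $g,n,m,d$, and the extremal divisors are sums of fibers on products of elliptic curves. A similar bound holds for the kernel of any isogeny. The main tool is a filtration of the syzygy sheaf of $L$, which replaces semistability when the latter fails.
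\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a complex abelian variety of dimension $g\ge 1$, and let $A[n]$ be the kernel of multiplication by an integer $n\ge 2$. We ask how many points of $A[n]$ can lie on an ample effective divisor $D$. We write $\equiv$ for numerical equivalence and put
\[
D(n):=\#(A[n]\cap D).
\]

When $D$ represents a principal polarization, Pareschi \cite{P} proved that
\begin{equation}\label{old}
D(n)\le n^{2g}-(n^2-1)^g,
\end{equation}
with equality only on products of elliptic curves. This had been conjectured in \cite{APS}. The case $n=2$, conjectured in \cite{MP}, is due to Pareschi and Salvati Manni \cite{PS}. Less is known about other divisors: Hoshi \cite{H} showed, in any characteristic prime to $n$, that a divisor linearly equivalent to $n$ times a theta divisor cannot contain all of $A[n]$. We will find the sharp bound for polarizations of every degree and for all their multiples.

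Let $L$ be an ample line bundle on a $g$-dimensional complex abelian variety $X$. Put $V=H^0(X,L)$ and $d=\dim V$. The new difficulty for $d>1$ is the \emph{syzygy sheaf}
\[
M:=\ker(\mathrm{ev}:V\otimes\OO_X\to L),
\]
which has rank $d-1$. Caucci and Lahoz \cite[Corollary 2.1]{CL} proved that $M$ is slope stable if $X$ is simple and $L$ is globally generated. In general it can be unstable, and our first result is a substitute for semistability which holds for all $(X,L)$. We normalize the slope of a torsion-free sheaf $F$ on a translate of a $p$-dimensional abelian subvariety as $\mu(F)=(c_1(F)\cdot L^{p-1})/(\rk F\cdot L^p)$. Orthogonality of abelian subvarieties refers to the Hermitian form of $L$.

\begin{theoremalpha}\label{filtration}
Assume $d\ge2$. There are saturated subsheaves $0=M_0\subsetneq M_1\subsetneq\dots\subsetneq M_s=M$, pairwise orthogonal nonzero abelian subvarieties $C_1,\dots,C_s$ of $X$, and positive real numbers $\kappa_1,\dots,\kappa_s$ with
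\[
\kappa_1+\dots+\kappa_s\le d-1,
\]
such that every nonzero subsheaf of the restriction of $M_i/M_{i-1}$ to a general translate of $C_i$ has slope at most $-1/\kappa_i$.
\end{theoremalpha}

From this we deduce a lower bound for the number of points of a finite subgroup lying outside a divisor.

\begin{theoremalpha}\label{isogeny}
Let $\phi:A\to X$ be an isogeny with kernel $G$, and let $D\equiv\xi\,\phi^*L$ be an effective divisor on $A$, where $\xi\in\mathbb Q$ and $0<\xi<1/d$. Then
\[
\#(G\smallsetminus D)\ \ge\ \#G\cdot(1-\xi)^{g-1}(1-d\xi).
\]
\end{theoremalpha}

Our main result concerns the isogeny $n_A$. Pareschi's theorem is its case $m=d=1$.

\begin{theoremalpha}\label{main}
Let $L$ be an ample line bundle on $A$ with $h^0(L)=d$, let $m$ be a positive integer, and let $D\equiv mL$ be an effective divisor. If $n^2>md$, then
\[
D(n)\le n^{2g}-(n^2-m)^{g-1}(n^2-md).
\]
Equality holds exactly when $A\cong E_1\times\dots\times E_g$ is a product of elliptic curves and $D=\sum_i \mathrm{pr}_i^*D_i$, where the $D_i$ are reduced divisors supported on $E_i[n]$, of degrees $m,\dots,m,md$.
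\end{theoremalpha}

If $n^2\le md$, a divisor of degree $md$ on $E_g$ can contain $E_g[n]$, so $D(n)=n^{2g}$ occurs. Hence the maximum of $D(n)$ is determined for all values of $g,n,m,d$. Theorem \ref{isogeny} has two further consequences.

\begin{corollaryalpha}\label{cor}
\emph{(a)} Let $L$ and $D$ be as in Theorem \ref{main}, and let $G\subset A[n]$ be a subgroup of index $j$, with $jmd<n^2$. Then every coset of $G$ in $A$ has at least $(n^2-m)^{g-1}(n^2/j-md)$ points outside $D$.

\emph{(b)} Let $g\ge2$ and let $D$ be an ample effective divisor of type $(d_1,\dots,d_g)$, with $d_g<n^2$. Then
\[
D(n)\le n^{2g}-(n^2-d_{g-1})^{g-1}(n^2-d_g).
\]
\end{corollaryalpha}

Part (a) goes beyond (\ref{old}) already for theta divisors. By part (b), $D$ does not contain $A[n]$ if $d_g<n^2$. Products of elliptic curves show that this condition is optimal for every type. Over $\CC$, Hoshi's theorem is this non-containment for the type $(n,\dots,n)$.

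The same products suggest that for a fixed type with $d_g<n^2$ the best bound is $n^{2g}-\prod_i(n^2-d_i)$. Theorem \ref{main} proves this when $d_1=\dots=d_{g-1}$, and so for all polarizations on abelian surfaces. We have not been able to prove it for all types.

\section{Preliminaries on the syzygy sheaf}\label{prelim}

We keep the notation $X,L,V,d,M$ of the Introduction. We fix an isogeny $\pi:X\to Y$ and a principal polarization $\Theta$ on $Y$ with $L\cong\pi^*\Theta$ (\cite[Proposition 4.1.2]{BL}). The group $H=\ker\pi$ acts on $L$, hence on $V\otimes\OO_X$ and on $M$.

For an abelian subvariety $B\subset X$, let $\delta(B)=\chi(\Theta|_{\pi(B)})$. This is a positive integer, and $\delta(0)=\delta(X)=1$. If $B'\subsetneq B$ is an abelian subvariety of codimension $p$, we put
\[
w(B',B)=p\,\bigl(\delta(B')/\delta(B)\bigr)^{1/p}.
\]
The inequality between arithmetic and geometric means gives
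\begin{equation}\label{subadd}
w(B'',B)\le w(B'',B')+w(B',B)\qquad\text{for } B''\subsetneq B'\subsetneq B.
\end{equation}
For $c\in\NS(X)$, let $\tr_B c$ be the trace of the Hermitian form of $c$ on the tangent space of $B$, relative to the form of $L$. If $b=\dim B>0$, then $\tr_Bc=b\,(c\cdot L^{b-1}\cdot B)/(L^b\cdot B)$.

\medskip\noindent\textbf{Subsheaves of $M$.}
A saturated subsheaf $K\subset V\otimes\OO_X$ is determined by the rational map $x\mapsto K_x$ from $X$ to a Grassmannian of subspaces of $V$. Put $c(K)=-c_1(K)$. The Pl\"ucker coordinates of this map are sections of $(\det K)^{-1}$, so $c(K)$ is effective, hence nef. If $K$ is $H$-invariant, it descends to $Y$, and $c(K)\in\pi^*\NS(Y)$.

We say that $K$ is \emph{constant along} $B$ if $x\mapsto K_x$ is invariant under translation by $B$, that is, if $K$ is the pull-back of a subsheaf of $V\otimes\OO_{X/B}$. This implies $c(K)|_B=0$. The converse also holds, because any two sections of a numerically trivial line bundle on a translate of $B$ are proportional. Let $M_B$ be the largest saturated subsheaf of $M$ which is constant along $B$; its general fiber consists of the sections of $L$ vanishing on $B+x$. It is $H$-invariant, and it grows as $B$ shrinks. We write $r(B)=\rk M_B$, so that $r(X)=0$ and $r(0)=d-1$.

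\begin{lemma}\label{trace}
Let $K\subset M$ be a saturated subsheaf with $c(K)\in\pi^*\NS(Y)$, not constant along $B$. Then there is an abelian subvariety $B'\subsetneq B$ such that $K\subset M_{B'}$ and $w(B',B)\le\tr_Bc(K)$.
\end{lemma}

\begin{proof}
Write $c(K)=\pi^*c$. As $c$ is nef and nonzero on $\pi(B)$, there is $B'\subsetneq B$ such that $c|_{\pi(B)}$ is the pull-back of an ample integral class $\bar c$ on $\pi(B)/\pi(B')$. Then $K$ is constant along $B'$, so $K\subset M_{B'}$. Let $b=\dim B$ and $p=b-\dim B'$. The form of $c$ on $\pi(B)$ has $p$ positive eigenvalues $a_1,\dots,a_p$ relative to $\Theta$, and the others are zero. We have
\[
\delta(B)\,a_1\cdots a_p=\frac{c^p\cdot\Theta^{b-p}\cdot\pi(B)}{p!\,(b-p)!}=\chi(\bar c)\,\delta(B')\ge\delta(B').
\]
Hence $\tr_Bc(K)=\sum a_i\ge p\,(a_1\cdots a_p)^{1/p}\ge w(B',B)$.
\end{proof}

\noindent\textbf{The Fourier--Mukai transform.}
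Let $F$ be a coherent sheaf on $X$ with $H^i(F\otimes\alpha)=0$ for all $i>0$ and all $\alpha\in\widehat X$. Its Fourier--Mukai transform $\widehat F$ is a vector bundle on $\widehat X$, with fibers $H^0(F\otimes\alpha)$. Let $\varphi_L:X\to\widehat X$ be the isogeny defined by $L$. For $P\in\widehat X$, an isogeny $\phi:A\to X$, and a sheaf $F'$ on $A$ with the same vanishing property, we have
\begin{equation}\label{FM}
\widehat{F\otimes P}\cong t_P^*\widehat F,\qquad
\widehat{\phi_*F'}\cong\hat\phi^*\widehat{F'},\qquad
\varphi_L^*\widehat L\cong V\otimes L^{-1},
\end{equation}
and the first two isomorphisms are functorial (\cite[(3.1), (3.4), Proposition 3.11]{Mu}).

Let $\epsilon:\widehat L\to\OO_{\widehat X}$ be the transform of the restriction $L\to L|_0\cong\CC$, and let $\cM=\ker\epsilon$. Under $1\times\varphi_L$ the Poincar\'e bundle pulls back to $(\mathrm{pr}_1+\mathrm{pr}_2)^*L\otimes \mathrm{pr}_1^*L^{-1}\otimes \mathrm{pr}_2^*L^{-1}$. This gives the well-known identifications (compare \cite[\S8]{JP})
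\begin{equation}\label{ev}
L\otimes\varphi_L^*\epsilon=\mathrm{ev},\qquad L\otimes\varphi_L^*\cM=M.
\end{equation}
We define $\eta\in\NS(\widehat X)_{\mathbb Q}$ by $\varphi_L^*\eta=c_1(L)$. Then $c_1(\widehat L)=-d\eta$. Since $\varphi_L$ is self-dual of degree $d^2$,
\begin{equation}\label{dual}
\chi(d\eta)=d^{g-1},\qquad \varphi_L\circ\varphi_{d\eta}=d_{\widehat X}.
\end{equation}

\section{Proof of Theorem \ref{filtration}}\label{sec:filtration}

We construct a chain of abelian subvarieties $X=B_0\supsetneq B_1\supsetneq\dots\supsetneq B_s$, writing $r_i=r(B_i)$ and $\delta_i=\delta(B_i)$. Suppose that $B_{i-1}$ is defined and $r_{i-1}<d-1$. Let
\begin{equation}\label{greedy}
\lambda_i=\max_{B\subsetneq B_{i-1}}\frac{r(B)-r_{i-1}}{w(B,B_{i-1})},
\end{equation}
and let $B_i$ be any abelian subvariety attaining the maximum. The quotient is positive for $B=0$. The maximum exists because $r(B)$ and $\dim B$ take finitely many values, while $\delta(B)$ is a positive integer. Thus $\lambda_i>0$ and $r_i>r_{i-1}$, and we stop when $r_s=d-1$.

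Let $C_i$ be the orthogonal complement of $B_i$ in $B_{i-1}$, and put
\[
M_i=M_{B_i},\qquad p_i=\dim C_i,\qquad\kappa_i=\lambda_ip_i.
\]
The $C_i$ are pairwise orthogonal, since $C_j\subset B_i$ for $j>i$.

We first bound the slopes. Let $K/M_{i-1}$ be the saturated subsheaf of $M_i/M_{i-1}$ which restricts to the maximal destabilizing subsheaf on the generic fiber of $X\to X/C_i$. It does the same on a general closed fiber (\cite[Theorem 2.3.2]{HL}). By uniqueness, $K$ is invariant under $H$. For the same reason it is invariant under translations by $B_i$ (acting trivially on $V$), since these preserve $M_{i-1}$ and $M_i$. Therefore $c(K)\in\pi^*\NS(Y)$ and $\tr_{B_i}c(K)=0$. As $K$ is strictly larger than $M_{i-1}$, it is not constant along $B_{i-1}$. With $B'\subsetneq B_{i-1}$ given by Lemma \ref{trace}, we get
\[
\rk K-r_{i-1}\le r(B')-r_{i-1}\le\lambda_i\,w(B',B_{i-1})\le\lambda_i\tr_{B_{i-1}}c(K)=\lambda_i\tr_{C_i}c(K).
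\]
The class $c(M_{i-1})$ vanishes on $C_i\subset B_{i-1}$. So the slope of $K/M_{i-1}$ on a general translate of $C_i$ is
\[
-\frac{\tr_{C_i}c(K)}{p_i\,(\rk K-r_{i-1})}\le-\frac1{\kappa_i}.
\]

It remains to bound $\sum\kappa_i$. Put $w_i=w(B_i,B_{i-1})$, so that $r_i-r_{i-1}=\lambda_iw_i$. For $i<s$, (\ref{greedy}) and (\ref{subadd}) give
\[
\lambda_iw_i+\lambda_{i+1}w_{i+1}=r_{i+1}-r_{i-1}\le\lambda_i\,w(B_{i+1},B_{i-1})\le\lambda_i(w_i+w_{i+1}).
\]
Hence $\lambda_1\ge\dots\ge\lambda_s$. From $t\ge1+\log t$ we obtain
\[
r_i-r_{i-1}=\kappa_i\,(\delta_i/\delta_{i-1})^{1/p_i}\ge\kappa_i+\lambda_i(\log\delta_i-\log\delta_{i-1}).
\]
We sum over $i$, setting $\lambda_{s+1}=0$. Since $\delta_0=1$ and $\delta_i\ge1$,
\[
d-1\ge\sum_{i=1}^s\kappa_i+\sum_{i=1}^s(\lambda_i-\lambda_{i+1})\log\delta_i\ge\sum_{i=1}^s\kappa_i.
\]
This proves Theorem \ref{filtration}.\qed

\section{Evaluation of global sections on the kernel of an isogeny}\label{sec:isogeny}

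\noindent\textbf{A vanishing lemma on curves.}
We use Faltings' criterion \cite{F}: if $F$ is a semistable vector bundle on a smooth projective curve, there is a vector bundle $T\ne0$ with $H^0(F\otimes T)=H^1(F\otimes T)=0$.

\begin{lemma}\label{curve}
Let $F$ be a vector bundle on a smooth projective curve and let $\nu>0$ be rational. Assume that $\deg F'\le-\nu\rk F'$ for all subsheaves $F'\subset F$. Then there is a vector bundle $T\ne0$ with $\chi(T)=\nu\rk T$, $H^1(T)=0$ and $H^0(F\otimes T)=0$.
\end{lemma}

\begin{proof}
For each Harder--Narasimhan factor $F_j$ of $F$, choose $T_j$ by Faltings' criterion. Riemann--Roch gives $\chi(T_j)\ge\nu\rk T_j$. Taking direct sums of copies, we may assume that all $T_j$ have the same rank $\tau$, with $\nu\tau\in\mathbb Z$. Passing to subsheaves of finite colength, we get $\chi(T_j)=\nu\tau$ and still $H^0(F_j\otimes T_j)=0$. There are also bundles of rank $\tau$ with $\chi=\nu\tau$ and $H^1=0$, namely direct sums of general line bundles with $\chi\ge0$. The stack of vector bundles of given rank and degree is irreducible, so a single $T$ satisfies all these nonempty open conditions.
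\end{proof}

\noindent\textbf{Proof of Theorem \ref{isogeny}.}
Let $N=\phi^*L\otimes\OO_A(-D)$, an ample line bundle of class $(1-\xi)\phi^*L$. Let $J=\ker\hat\phi$, so that $\#J=\#G$. As in Kempf's argument (see \cite[\S3]{P}), we decompose under the characters of $G$:
\[
\phi_*N\hookrightarrow\phi_*\phi^*L=\bigoplus_{P\in J}L\otimes P\longrightarrow\bigoplus_{P\in J}(L\otimes P)|_0\cong\CC^J.
\]
The last space is $H^0(G,\phi^*L|_G)$. The composition takes values in the subspace $R\subset\CC^J$ of sections vanishing on $G\cap D$, and
\[
\dim R=\#(G\smallsetminus D).
\]
Put $\cE=\widehat{\phi_*N}=\hat\phi^*\widehat N$. Transforming, we get maps of vector bundles on $\widehat X$
\begin{equation}\label{maps}
\cE\longrightarrow\bigoplus_{P\in J}t_P^*\widehat L\xrightarrow{\ \oplus\, t_P^*\epsilon\ }\OO_{\widehat X}\otimes\CC^J.
\end{equation}
The first is injective on every fiber. The composition is a map $u:\cE\to\OO_{\widehat X}\otimes R$. By (\ref{FM}), $u$ is the pull-back under $\hat\phi$ of the transform of $N\to\phi^*L|_{G\smallsetminus D}$.

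We have $\hat\phi\circ\varphi_L\circ\phi=(1-\xi)^{-1}\varphi_N$. Choose a positive integer $k$, divisible by $\#J$, such that $\psi=k(1-\xi)^{-1}\phi^{-1}$ is a homomorphism $X\to A$. Then $\hat\phi\circ\varphi_L\circ k_X=\varphi_N\circ\psi$. The last formula of (\ref{FM}), applied to $N$, yields
\begin{equation}\label{split}
k_X^*\varphi_L^*\cE\cong(\psi^*N^{-1})^{\oplus e},\qquad \psi^*N\equiv(1-\xi)^{-1}k_X^*L,
\end{equation}
where $e=\rk\cE=\chi(N)$. In particular
\begin{equation}\label{numbers}
e=\#G\cdot d\,(1-\xi)^g,\qquad c_1(\cE)=-\#G\cdot d\,(1-\xi)^{g-1}\eta.
\end{equation}

If $d=1$, then $\epsilon$ is injective. So $u$ is injective and $\dim R\ge e$, which is the assertion. From now on let $d\ge2$, take $M_i,C_i,\kappa_i$ as in Theorem \ref{filtration}, and put $\zeta=\xi/(1-\xi)$. Note that $(d-1)\zeta<1$. We will prove that
\begin{equation}\label{precise}
\dim R\ge\#G\cdot(1-\xi)^g\prod_{i=1}^s(1-\kappa_i\zeta).
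\end{equation}
This suffices, since the product is at least $1-(d-1)\zeta=(1-d\xi)/(1-\xi)$. Maximal slopes are rational, and decreasing the $\kappa_i$ strengthens (\ref{precise}). So we may assume that the $\kappa_i$ are rational.

We will pull back (\ref{maps}) to a product of curves, one in each $C_i$. Let $U\subset X$ be the open set where all the $k_X^*M_i$ are subbundles of $V\otimes\OO_X$. Its complement has codimension at least $2$. Put $Q_i=k_X^*(M_i/M_{i-1})$ and fix a general point $x_0\in X$. Let $\Gamma_i\subset C_i$ be a general complete intersection curve of divisors in a high multiple of $L$ (with $\Gamma_i=C_i$ if $\dim C_i=1$), and let $\ell_i=k_X^*L\cdot\Gamma_i$. Then $\Gamma_i+x_0\subset U$. Semistability is preserved by \'etale pull-back and, by the Mehta--Ramanathan theorem, by restriction to such curves (\cite[Lemma 3.2.2, Theorem 7.2.1]{HL}). Applying this to Harder--Narasimhan factors, we see that $Q_i|_{\Gamma_i+x_0}$ satisfies the hypothesis of Lemma \ref{curve} with $\nu=\ell_i/\kappa_i$. By that lemma and semicontinuity, there is a vector bundle $T_i\ne0$ on $\Gamma_i$ with $H^1(T_i)=0$ and $\chi(T_i)=\ell_i\rk T_i/\kappa_i$, such that
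\begin{equation}\label{vanish}
\Gamma_i+x\subset U\quad\text{and}\quad H^0(\Gamma_i,T_i\otimes t_x^*Q_i)=0\qquad\text{for general }x\in X.
\end{equation}
Let $\Gamma=\Gamma_1\times\dots\times\Gamma_s$ and $T=T_1\boxtimes\dots\boxtimes T_s$. For general $x\in X$ define
\[
f:\Gamma\to X,\qquad f(z_1,\dots,z_s)=k(x+z_1+\dots+z_s).
\]

We claim that the map induced by $\mathrm{ev}$,
\begin{equation}\label{injective}
V\otimes H^0(\Gamma,T)\longrightarrow H^0(\Gamma,T\otimes f^*L),
\end{equation}
is injective. Let $\sigma$ be in its kernel. On the dense open set where $x+\sum z_j\in U$, the section $\sigma$ takes values in the subbundle $T\otimes f^*M_s$. Suppose that it takes values in $T\otimes f^*M_i$, with $i\ge1$, and fix general points $z_j$ for $j\ne i$. By (\ref{vanish}) for the point $x+\sum_{j\ne i}z_j$, the image of $\sigma$ in $T\otimes f^*(M_i/M_{i-1})$ vanishes on the corresponding copy of $\Gamma_i$. So $\sigma$ takes values in $T\otimes f^*M_{i-1}$. By descending induction $\sigma=0$, as claimed.

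For a vector bundle $\cF$ on $\widehat X$ put
\[
\Sec(\cF)=H^0\bigl(\Gamma,\ T\otimes f^*(L\otimes\varphi_L^*\cF)\bigr).
\]
Let $P=\varphi_L(a)\in J$. By (\ref{ev}) we have $L\otimes\varphi_L^*t_P^*\epsilon=P^{-1}\otimes t_a^*\mathrm{ev}$, and $f^*P$ is trivial by the choice of $k$. So $\Sec(t_P^*\epsilon)$ is the map (\ref{injective}) for the point $x+a'$, where $ka'=a$. As $x$ is general, each of the maps $\Sec(t_P^*\widehat L)\to\Sec(\OO_{\widehat X})$ is injective, with image of dimension
\[
h:=d\prod_i\chi(T_i).
\]
A general linear map $\Sec(\OO_{\widehat X})\to\CC^h$ is injective on each of these finitely many images. Therefore the composition
\[
\Sec(\cE)\longrightarrow\bigoplus_{P\in J}\Sec(t_P^*\widehat L)\longrightarrow\Sec(\OO_{\widehat X})\otimes\CC^J\longrightarrow\CC^h\otimes\CC^J
\]
is injective. Its image lies in $\CC^h\otimes R$, so $h\dim R\ge\dim\Sec(\cE)$.

Finally, since the $C_i$ are pairwise orthogonal, a line bundle numerically proportional to $L$ pulls back to a box product under the addition map $\prod C_i\to X$. So by (\ref{split}), $f^*(L\otimes\varphi_L^*\cE)$ is the direct sum of $e$ copies of a box product of line bundles of degrees $-\zeta\ell_i$. K\"unneth and Riemann--Roch give
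\[
\dim\Sec(\cE)\ge e\prod_i\bigl(\chi(T_i)-\zeta\ell_i\rk T_i\bigr)=\frac{eh}{d}\prod_i(1-\kappa_i\zeta).
\]
Together with (\ref{numbers}) this proves (\ref{precise}).\qed

\medskip\noindent\textbf{Proof of Corollary \ref{cor}.}
(a) Write $n_A=q\circ\phi$, where $\phi:A\to X=A/G$ is the quotient map and $\deg q=j$. Apply Theorem \ref{isogeny} to the line bundle $q^*L$, which has $h^0=jd$, and to the translates of $D$, with $\xi=m/n^2$.

(b) Take a symplectic basis of the lattice of $A$ for the class of $D$. For each $i<g-1$, multiply one vector of the $i$-th pair by $d_{g-1}/d_i$. The resulting sublattice defines an isogeny $q:X\to A$ with $q^*D\equiv d_{g-1}L$, where $L$ has type $(1,\dots,1,d_g/d_{g-1})$. Let $A'$ be the identity component of $\{(x,a)\in X\times A: q(x)=na\}$, with projections $\phi:A'\to X$ and $q':A'\to A$. Then $q'$ maps $\ker\phi$ isomorphically onto a subgroup $G'\subset A[n]$, and $q'^*D\equiv(d_{g-1}/n^2)\,\phi^*L$. Apply Theorem \ref{isogeny} to the pull-backs of the translates of $D$. In each coset of $G'$, the proportion of points outside $D$ is then at least $(1-d_{g-1}/n^2)^{g-1}(1-d_g/n^2)$. Summing over the cosets contained in $A[n]$ gives the result.\qed

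\section{Proof of Theorem \ref{main}}

The inequality is Theorem \ref{isogeny} for $X=A$, $\phi=n_A$ and $\xi=m/n^2$. The divisors described in the statement clearly attain it. To see that there are no others, we first treat the factors occurring in the decomposition theorem.

\begin{proposition}\label{strict}
In Theorem \ref{isogeny} let $g\ge2$. Assume either that $d=1$ and the divisor in $|L|$ is irreducible, or that $d>1$ and $|L|$ has no fixed component. Then the inequality is strict.
\end{proposition}

We keep the notation of \S\ref{sec:isogeny}. Assuming that equality holds, we will show that
\begin{equation}\label{integer}
(d-d\xi)^{g-1}\in\mathbb Z.
\end{equation}
This is impossible for $g\ge2$, because $d-d\xi$ is a rational number strictly between $d-1$ and $d$.

\medskip\noindent\textbf{Proof for $\mathbf{d=1}$.}
This is a version of the divisibility argument of \cite{PS} and \cite[\S5]{P}; in this form it also covers $g=2$. The map $\epsilon$ vanishes on an irreducible theta divisor $\Delta\subset\widehat X$ of class $\eta$. The source and target of $u$ have the same rank, and $u$ is injective on fibers away from the translates $t_P^*\Delta$, $P\in J$. These translates are distinct, and $J$ permutes them transitively. The divisor of $\det u$ is $J$-invariant, since $u$ is a pull-back under $\hat\phi$. Hence it is an integral multiple of $\sum_Pt_P^*\Delta\equiv\#G\cdot\eta$. By (\ref{numbers}) its class is $\#G\cdot(1-\xi)^{g-1}\eta$, and (\ref{integer}) follows.\qed

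\medskip\noindent\textbf{Proof for $\mathbf{d>1}$.}
We first show that $\cM$ is slope stable with respect to $\eta$. As there is no fixed component, $c(M)=c_1(L)$ and $c_1(\cM)=-d\eta$. In particular $r(B)<d-1$ for all $B\ne0$. If some $B\ne0$ attained the maximum (\ref{greedy}) for $i=1$, the construction of \S\ref{sec:filtration} could be carried out with $s\ge2$. Then $\prod(1-\kappa_i\zeta)>1-(d-1)\zeta$, and (\ref{precise}) would contradict equality. So the maximum is attained only at $B=0$, and $\lambda_1=(d-1)/g$.

Let $\cM'\subset\cM$ be saturated with $0<\rk\cM'<d-1$, and put $K=L\otimes\varphi_L^*\cM'\subset M$. Since $\varphi_L$ factors through $\pi$, we have $c(K)\in\pi^*\NS(Y)$. Lemma \ref{trace} gives $B'\subsetneq X$ with
\[
\rk K\le r(B')\le\lambda_1w(B',X)\le\lambda_1\tr_Xc(K).
\]
The first inequality is strict if $B'=0$, and the second is strict otherwise. Hence $\mu(K)<-1/(d-1)=\mu(M)$, and $\cM$ is stable.

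Next we describe the sheaf
\[
\cK:=\ker u\subset\bigoplus_{P\in J}t_P^*\cM.
\]
Put $\rho=\#G\cdot(1-\xi)^{g-1}$, and normalize degrees on $\widehat X$ so that $\eta$ has degree $1$. The quotient $\cE/\cK$ is a subsheaf of a trivial bundle of rank $\dim R=\rho(1-d\xi)$. By (\ref{numbers}),
\[
\rk\cK\ge e-\dim R=\rho(d-1),\qquad\deg\cK\ge\deg\cE=-\rho d.
\]
On the other hand $\bigoplus t_P^*\cM$ is polystable of slope $-d/(d-1)$. So both inequalities are equalities, and $\cK$ has that slope too. The sheaves $\cK$ and $\cM$ are reflexive, being kernels of maps of vector bundles. A reflexive subsheaf of a polystable reflexive sheaf, of the same slope, is isomorphic to the direct sum of some of its stable summands. Thus $\cK$ is isomorphic to a direct sum of $\rho$ translates of $\cM$ by elements of $J$.

Let $\Sigma=\{P\in J:t_P^*\cM\cong\cM\}$ and $W=\Hom(\cM,\cK)$. The group $J$ acts on $\cK$, which is a pull-back under $\hat\phi$. So the $\#J/\#\Sigma$ isomorphism classes of translates of $\cM$ all occur in $\cK$ with the same multiplicity, namely
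\begin{equation}\label{W}
\dim W=\#\Sigma\cdot(1-\xi)^{g-1}.
\end{equation}
Since $\cM$ is simple, the pairs formed by an element $P\in\Sigma$ and an isomorphism $\cM\to t_P^*\cM$ make up a central extension $\widetilde\Sigma$ of $\Sigma$ by $\CC^*$. This group acts on $\cM$, and it acts on $\cK$ through $\Sigma$. Hence it acts on the vector bundle $W^\vee\otimes\det\cM$, where $\CC^*$ has weight $1+(d-1)=d$.

Translations by $\Sigma$ fix $\det\cM$, so $\Sigma$ is killed by $d$, by (\ref{dual}). The commutators of $\widetilde\Sigma$ therefore lie in the group $\mu_d$ of $d$-th roots of unity. So $\widetilde\Sigma/\mu_d$ is an abelian extension of $\Sigma$ by a divisible group, and it splits. It follows that $\Sigma$ acts on $W^\vee\otimes\det\cM$, and this bundle descends to $\widehat X/\Sigma$. Consequently $\#\Sigma$ divides its Euler characteristic, which is $\pm d^{g-1}\dim W$ by (\ref{dual}). In view of (\ref{W}), this is (\ref{integer}).\qed

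\medskip
We now finish the proof of Theorem \ref{main} by induction on $g$. Assume that equality holds. If $g=1$, then $D$ has degree $md$ and contains $md$ points of $A[n]$, so it is as stated. Let $g\ge2$. By Proposition \ref{strict}, either $d=1$ and the divisor in $|L|$ is reducible, or $d>1$ and $|L|$ has a fixed component. In both cases the decomposition theorem (\cite[Theorem 4.3.1]{BL}) gives $(A,L)\cong(A_1,L_1)\times(A_2,L_2)$, with $g_i=\dim A_i>0$, $h^0(L_1)=1$ and $h^0(L_2)=d$. Then $\OO_A(D)\cong N_1\boxtimes N_2$ with $N_i\equiv mL_i$. Put
\[
\beta_1=(n^2-m)^{g_1},\qquad\beta_2=(n^2-m)^{g_2-1}(n^2-md).
\]
By the inequality already proved, a nonzero section of $N_i$ is nonzero at $\beta_i$ or more points of $A_i[n]$. In particular, evaluation on $A_i[n]$ is injective on $H^0(N_i)$.

What remains is the standard description of the words of minimal weight in a product code. Let $\sigma\in H^0(N_1)\otimes H^0(N_2)$ define $D$. After trivializing the fibers, its values on $A_1[n]\times A_2[n]$ form a matrix with exactly $\beta_1\beta_2$ nonzero entries. Each nonzero column has at least $\beta_1$ nonzero entries, and each nonzero row has at least $\beta_2$. So there are exactly $\beta_1$ nonzero rows and $\beta_2$ nonzero columns. Two independent rows would have a nonzero linear combination with fewer than $\beta_2$ nonzero entries. Hence the matrix has rank one, and $\sigma=\sigma_1\otimes\sigma_2$, where the divisor of $\sigma_i$ attains the bound on $A_i$. The induction hypothesis, applied to the two factors, shows that $D$ has the stated form.\qed

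\end{document}
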